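\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{An explicit construction of extremal graphs without a theta graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\Fbar}{\overline{\mathbb{F}}}
\newcommand*{\MM}{\mathcal{M}}
\newcommand*{\Sol}{\mathcal{S}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
For each fixed $k\geq 3$ we construct explicit $n$-vertex graphs with $(1/2-o(1))n^{1+1/k}$ edges in which any two vertices are joined by at most $2^{\lfloor k/2\rfloor}$ paths of length $k$. Consequently, the Tur\'an number of the theta graph $\theta_{k,t}$ is of order $n^{1+1/k}$ whenever $t>2^{\lfloor k/2\rfloor}$.
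\end{abstract}

\textsc{MSC classes}: 05C35, 05C38, 05D99

\section*{Introduction}
The Tur\'an number $\ex(n,F)$ is the maximum size of an $F$-free graph on $n$ vertices. Bondy and Simonovits \cite{bondy_simonovits} proved that $\ex(n,C_{2k})=O_k(n^{1+1/k})$. The implied constant has been lowered several times, notably by Pikhurko \cite{pikhurko}, by Bukh and Jiang \cite{bukh_jiang} and by He \cite{he}. As Bukh and Jiang point out, the more basic question is whether the exponent $1+1/k$ is right. It is known to be right for $k=2,3,5$ \cite{brown,erdos_renyi_sos,benson,wenger}. The general construction of Lazebnik, Ustimenko and Woldar \cite{luw} has an exponent of about $1+2/(3k)$.

Theta graphs measure how far we are from an answer. The graph $\theta_{k,t}$ is the union of $t$ internally disjoint paths of length $k$ with the same two ends, so that $\theta_{k,2}=C_{2k}$. Faudree and Simonovits \cite{faudree_simonovits} showed that
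\begin{equation}\label{eq:fs}
  \ex(n,\theta_{k,t})=O_{k,t}(n^{1+1/k})
\end{equation}
for all $k,t\geq 2$. Let $t(k)$ be the least $t$ for which \eqref{eq:fs} gives the true order of magnitude. The even cycle problem asks whether $t(k)=2$. Thus $t(2)=t(3)=t(5)=2$, and Verstra\"ete and Williford \cite{verstraete_williford} proved that $t(4)\leq 3$.

For $k\geq 6$, even the finiteness of $t(k)$ was open for three decades. It was established by Conlon \cite{conlon}, using the random algebraic method of Bukh \cite{bukh_random}. Conlon bounds the number of paths by the size of a finite variety cut out by $k(k-1)$ equations whose degrees grow with $k$. B\'ezout's bound for such a system is $k^{\Theta(k^2)}$. Bukh and Tait \cite{bukh_tait} used the same method to study the dependence of $\ex(n,\theta_{k,t})$ on $t$ when $t$ is large. To our knowledge, no explicit construction attaining \eqref{eq:fs} was known for any $k\geq 6$ and any~$t$.

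We give an explicit construction for every $k\geq 3$, and it reduces the bound on $t(k)$ to a single exponential with base $\sqrt{2}$.
\begin{maintheorem}
Suppose $k\geq 3$ and $t>2^{\lfloor k/2\rfloor}$. Then
\[
  \ex(n,\theta_{k,t})\geq \bigl(\tfrac{1}{2}-o(1)\bigr)n^{1+1/k},
\]
and hence $\ex(n,\theta_{k,t})=\Theta(n^{1+1/k})$.
\end{maintheorem}
For example, nine paths suffice for $k=6$ and $k=7$, and seventeen for $k=8$ and $k=9$. The number of edges matches, asymptotically, the Moore bound for graphs of girth greater than $2k$. The corresponding steps for complete bipartite graphs $K_{s,t}$ are the explicit norm graphs of Koll\'ar, R\'onyai and Szab\'o \cite{krs}, for which $t$ is factorial in $s$, and the random construction of Bukh \cite{bukh_bicliques}, for which $t$ is exponential in~$s$.

The Main Theorem does not settle the even cycle problem, which is the case $t=2$. For $k\leq 5$ the special constructions mentioned above give smaller values of $t$ than ours does.

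\paragraph{Proof method and organization of the paper}
The construction is easiest to describe for odd $k=2m-1$. Fix $\tau\in\F_q^m$, and multiply vectors coordinatewise. A vertex is a pair $(x,L)$, where $x\in\F_q^m$ and $L$ is an affine line in $\F_q^m$ with direction $\tau x$. Two vertices $(x,L)$ and $(x',L')$ are adjacent if $x'\in L$ and $x\in L'$. Along a path the vectors satisfy a recurrence $x_{i+1}=x_{i-1}+a_i\tau x_i$. So a path is encoded by a $2\times 2$ matrix of polynomials with constant determinant, and its ends impose linear conditions on that matrix.

The condition on the determinant looks like a system of about $k$ quadratic equations, but half of these turn out to be linear. The difficulty is that the system might have infinitely many solutions for some pairs of ends. We show that a solution at infinity is a matrix of rank one, and that such a matrix forces one of the two ends to be degenerate \emph{on its own}. We can therefore remove all the bad pairs by discarding a vanishing fraction of the vertices.

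Products of $2\times 2$ matrices have been used to build graphs of large girth since the work of Margulis \cite{margulis}; see also \cite{lps,morgenstern}, the latter of which works over a polynomial ring. Those are Cayley graphs, whereas we let the matrices act on tuples of vectors. Bounding the number of solutions by ruling out solutions at infinity follows the strategy of \cite{krs}. Our non-degeneracy condition is a version of the usual normality condition in rational interpolation.

The construction gives the following more precise statement.
\begin{theorem}\label{thm:real}
Fix integers $k\geq 3$ and $s\geq 1$. There are $n$-vertex graphs with
\[
  \bigl(\tfrac{1}{2}-o(1)\bigr)s^{1/k}n^{1+1/k}
\]
edges in which, for each $1\leq j\leq k$, any two vertices are joined by at most $s\cdot 2^{\max(0,\,j-\lceil k/2\rceil)}$ paths of length~$j$.
\end{theorem}
The Main Theorem follows from the case $s=1$, $j=k$ together with \eqref{eq:fs}. If one counts all paths, and not only disjoint ones, then Theorem~\ref{thm:real} is optimal up to a factor that depends on neither $k$ nor~$t$.
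\begin{corollary}\label{cor:paths}
Fix $k\geq 3$ and $t\geq 2^{\lfloor k/2\rfloor}$. For large $n$, the maximum size of an $n$-vertex graph with at most $t$ paths of length $k$ between any two vertices lies between $\frac14 t^{1/k}n^{1+1/k}$ and $(\frac12+o(1))t^{1/k}n^{1+1/k}$.
\end{corollary}

We define the graph and count its edges in Section~\ref{sec:construction}. The main work is in Section~\ref{sec:matrices}, where we count polynomial matrices. In Section~\ref{sec:final} we translate paths into matrices, and deduce Theorem~\ref{thm:real} and Corollary~\ref{cor:paths}. Section~\ref{sec:remarks} contains two remarks on the method.

\section{Construction}\label{sec:construction}
Throughout, $k\geq 3$ and $s\geq 1$ are fixed, and
\[
  m\eqdef \lfloor k/2\rfloor+1.
\]
So $k=2m-1$ if $k$ is odd, and $k=2m-2$ if $k$ is even. Let $q>2m$ be a prime with $q\equiv 1\pmod s$, let $\F=\F_q$, and let $\Fbar$ be its algebraic closure. Asymptotic notation in this section refers to $q\to\infty$.

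Let $R=\F^m$ with coordinatewise multiplication. Its group of units $R^*$ consists of the vectors with no zero coordinate. Put $\tau_i=i$ and $\tau=(\tau_1,\dotsc,\tau_m)\in R^*$. The only property of $\tau$ that we need is that the $2m$ elements $\pm\tau_i$ are distinct and non-zero.

\paragraph{Generic pairs}
For $(x,y)\in R^2$ and a non-empty set $I\subset\{1,\dotsc,m\}$, let $\Delta_I(x,y)$ be the determinant of the $\abs{I}\times\abs{I}$ matrix whose rows are
\[
  (x_i,\ \tau_i y_i,\ \tau_i^2x_i,\ \tau_i^3y_i,\ \dotsc),\qquad i\in I.
\]
We call $(x,y)$ \emph{generic} if $\Delta_I(x,y)\neq 0$ and $\Delta_I(y,x)\neq 0$ for all such $I$. The one-element sets $I$ show that a generic pair has $x,y\in R^*$.

A polynomial in $\Fbar[z]$ is \emph{even} if it contains only even powers of $z$, and \emph{odd} if it contains only odd powers; the zero polynomial is both. A vector $(f,g)$ of polynomials is \emph{alternating} if one of its entries is even and the other is odd. The \emph{degree} of a vector or a matrix of polynomials is the largest degree of an entry.

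\begin{lemma}\label{lem:generic}
Generic pairs have the following properties.
\begin{enumerate}
\item[a)] At most $m2^mq^{2m-1}$ pairs in $R^2$ are not generic.
\item[b)] If $(x,y)$ is generic, then so are $(y,x)$ and $(\mu\lambda x,\mu\lambda^{-1}y)$, for all $\mu\in R^*$ and $\lambda\in\F^*$.
\item[c)] Suppose $(x,y)$ is generic, and $(f,g)$ is a non-zero alternating vector such that
$f(\tau_i)x_i+g(\tau_i)y_i=0$ for all $i$ in some set $I$. Then $\deg(f,g)\geq \abs{I}$.
\end{enumerate}
\end{lemma}
\begin{proof}
When all the coordinates of $x$ and $y$ equal $1$, the determinant $\Delta_I$ is a non-zero Vandermonde determinant. So $\Delta_I$ is a non-zero polynomial of degree $\abs{I}$ in the coordinates of $x$ and $y$, and it has at most $\abs{I}q^{2m-1}$ zeros in $R^2$. Summing over $I$ and over the two orders gives (a).

The definition is symmetric in $x$ and $y$. The second operation in (b) multiplies the rows of our matrices by the numbers $\mu_i$, and the columns by $\lambda^{\pm1}$. This proves (b).

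For (c), suppose that $\deg(f,g)<\abs{I}$. If $f$ is even and $g$ is odd, then the coefficients of $f$ and $g$ give a linear dependence among the columns of the matrix that defines $\Delta_I(x,y)$. If $f$ is odd and $g$ is even, the same holds for $\Delta_I(y,x)$. Both contradict genericity.
\end{proof}

\paragraph{The graph}
Define two groups
\[
  K\eqdef\{(\kappa,1,\dotsc,1)\in R^* : \kappa^s=1\},\qquad
  \Lambda\eqdef\begin{cases}\{1\}&\text{if $k$ is odd},\\ \F^*&\text{if $k$ is even}.\end{cases}
\]
Note that $\abs{K}=s$. The group $\Lambda$ serves to lower the dimension of the vertex set by one when $k$ is even. On a first reading one may take both groups to be trivial.

The maps
\begin{equation}\label{eq:group}
  (x,y)\mapsto\bigl(\mu\lambda x,\ \mu\lambda^{-1}(y+a\tau x)\bigr),
  \qquad \mu\in K,\ \lambda\in\Lambda,\ a\in\F,
\end{equation}
form a group that acts on $R^*\times R$. We write $[x,y]$ for the orbit of $(x,y)$. The vertices of the graph $G$ are the orbits that contain a generic pair. For each generic pair $(x,y)$ with $[x,y]\neq[y,x]$, we join $[x,y]$ to $[y,x]$. An edge that arises more than once is kept only once.

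\begin{lemma}\label{lem:size}
The graph $G$ has at most $(1+o(1))q^k/s$ vertices and at least $(\frac12-o(1))q^{k+1}/s$ edges.
\end{lemma}
\begin{proof}
Suppose the map \eqref{eq:group} fixes $(x,y)$. Then $\mu\lambda=1$ in $R$. Since $m\geq 2$, the second coordinate gives $\lambda=1$, and then $\mu=1$ and $a=0$. Hence each orbit has $qs\abs{\Lambda}$ elements, and the number of vertices is at most
\[
  \frac{q^{2m-1}}{s\abs{\Lambda}}=(1+o(1))\frac{q^k}{s}.
\]

Call a pair $(x,y)$ \emph{exceptional} if $y=\nu x$ or $a\tau x=(\nu-1)y$ for some $\nu\in K\Lambda$ and $a\in\F^*$. In the second case $x$ is determined by $y$, $\nu$ and $a$. So there are at most $2s\abs{\Lambda}q^{m+1}$ exceptional pairs. This is $o(q^{2m})$, because either $\abs{\Lambda}=1$ and $m\geq 2$, or $\abs{\Lambda}<q$ and $m\geq 3$. By Lemma~\ref{lem:generic}(a), there are $(1-o(1))q^{2m}$ pairs that are generic and not exceptional.

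Let $(x,y)$ be such a pair. As $y\neq\nu x$ for all $\nu\in K\Lambda$, we have $[x,y]\neq [y,x]$, and so these two vertices are adjacent. Suppose a generic pair $(x',y')$ gives the same ordered pair of vertices. From $[x',y']=[x,y]$ we get
\[
  (x',y')=(\mu\lambda x,\mu\lambda^{-1}y''),\qquad y''=y+a\tau x,
\]
for some $\mu,\lambda,a$. Then $[y'',x]=[y',x']=[y,x]$, and so $y''=\nu y$ for some $\nu\in K\Lambda$. Since $(x,y)$ is not exceptional, $a=0$. This leaves at most $s\abs{\Lambda}$ possibilities for $(x',y')$. Therefore
\[
  2e(G)\geq (1-o(1))\frac{q^{2m}}{s\abs{\Lambda}}=(1-o(1))\frac{q^{k+1}}{s}.\qedhere
\]
\end{proof}

\section{Polynomial matrices}\label{sec:matrices}
In this section $p=(x,y)$ and $p'=(x',y')$ are generic pairs. We write $p_i$ for the column vector $(x_i,y_i)^T$, and define $p_i'$ in the same way. All these vectors are non-zero. Matrices are $2\times 2$, with entries in $\Fbar[z]$.

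\paragraph{Matrices of rank one}
Call a matrix $N$ \emph{alternating} if its diagonal entries have one parity, and its off-diagonal entries have the other. With $E=\diag(1,-1)$, this says that $N(-z)=\pm EN(z)E$. Likewise, a column vector $u$ is alternating if and only if $u(-z)=\pm Eu(z)$.

We say that $N$ is \emph{adapted} if, for each $i=1,\dotsc,m$,
\[
  N(\tau_i)p_i=0\qquad\text{and}\qquad\text{the columns of $N(\tau_i)$ are multiples of $p_i'$}.
\]
These conditions are linear in $N$. The next lemma is the only place where the path count uses the full strength of genericity.

\begin{lemma}\label{lem:rankone}
If $N$ is a non-zero alternating adapted matrix with $\det N=0$, then $\deg N\geq 2m$.
\end{lemma}
\begin{proof}
The matrix $N$ has rank one over $\Fbar(z)$. Since $\Fbar[z]$ is a principal ideal domain, we can write
\[
  N=c\cdot uv^T,
\]
where $c$ is a non-zero polynomial, and each of the column vectors $u$ and $v$ has coprime entries. The three factors are unique up to non-zero constants, and
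\begin{equation}\label{eq:degsum}
  \deg N=\deg c+\deg u+\deg v.
\end{equation}
We apply uniqueness to the identity
\[
  c(-z)\,u(-z)\,v(-z)^T=\pm c(z)\,\bigl(Eu(z)\bigr)\bigl(Ev(z)\bigr)^T.
\]
It gives $u(-z)=\alpha Eu(z)$ for a constant $\alpha$, and using this twice shows that $\alpha=\pm1$. So $u$ is alternating. In the same way, $v$ is alternating and $c(-z)=\pm c(z)$.

Let $I=\{i : c(\tau_i)\neq 0\}$. For $i\notin I$, the polynomial $c$ vanishes at both $\tau_i$ and $-\tau_i$. Hence
\[
  \deg c\geq 2(m-\abs{I}).
\]
Now let $i\in I$. The vectors $u(\tau_i)$ and $v(\tau_i)$ are non-zero because their entries come from coprime polynomials. As $N$ is adapted, it follows that $v(\tau_i)^Tp_i=0$ and that $u(\tau_i)$ is a multiple of $p_i'$. In coordinates,
\[
  v_1(\tau_i)x_i+v_2(\tau_i)y_i=0,\qquad u_2(\tau_i)x_i'-u_1(\tau_i)y_i'=0.
\]
Lemma~\ref{lem:generic}(c), applied to $p$ and to $p'$, gives $\deg v\geq\abs{I}$ and $\deg u\geq \abs{I}$. The lemma now follows from \eqref{eq:degsum}.
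\end{proof}

\paragraph{Matrices of constant determinant}
For $j\geq 0$, let $\MM_j$ be the $\Fbar$-vector space of matrices whose entries have degrees at most
\[
  \begin{pmatrix} j+1&j\\ j&j-1\end{pmatrix},
\]
with each entry having the parity of its degree bound. Each matrix in $\MM_j$ is alternating, and its determinant is an even polynomial of degree at most $2j$. Put $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $\Sol_j(p,p')$ be the set of all $M\in\MM_j$ such that
\begin{equation}\label{eq:system}
\begin{aligned}
\text{a) }&& \det M&=(-1)^{j+1},\\
\text{b) }&& M(\tau_i)p_i&=p_i' &&\text{for } i=1,\dotsc,m,\\
\text{c) }&& M(0)&=J^{j+1} &&\text{if $k$ is odd}.
\end{aligned}
\end{equation}

To count the solutions we use B\'ezout's inequality in the following form (see \cite[Example~8.3.1]{fulton}): if $r$ forms of degree two have finitely many common zeros in a projective space over an algebraically closed field, then they have at most $2^r$ common zeros.

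\begin{lemma}\label{lem:count}
Suppose $1\leq j\leq k$, and let $r=\max(0,j-\lceil k/2\rceil)$. Then $\abs{\Sol_j(p,p')}\leq 2^r$.
\end{lemma}
\begin{proof}
We may assume that $\Sol_j(p,p')$ contains some matrix $M_0$. Let $V$ be the vector space of all adapted $N\in\MM_j$, with the additional requirement $N(0)=0$ if $k$ is odd. For $N\in V$ put
\[
  \Phi(N)\eqdef\det(M_0+N)-\det M_0.
\]

\medskip\noindent\textit{The linear equations:}
Write $w\wedge w'$ for the determinant of two vectors in $\Fbar^2$. If a constant matrix $A$ satisfies $Ap_i=p_i'$, then
\[
  (Aw)\wedge p_i'=\det A\cdot (w\wedge p_i)\qquad\text{for all }w\in\Fbar^2.
\]
Hence two such matrices have equal determinants if and only if the columns of their difference are multiples of $p_i'$. This has two consequences. First, if $M\in\Sol_j(p,p')$, then $M-M_0\in V$, and so
\begin{equation}\label{eq:translate}
  \Sol_j(p,p')=M_0+\{N\in V:\Phi(N)=0\}.
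\end{equation}
Second, for every $N\in V$ the polynomial $\Phi(N)$ vanishes at $\tau_1,\dotsc,\tau_m$. If $k$ is odd, it vanishes at $0$ as well. Since $\Phi(N)$ is even, it is divisible by
\[
  h\eqdef\begin{cases}
  z^2\prod_{i=1}^m(z^2-\tau_i^2)&\text{if $k$ is odd},\\
  \phantom{z^2}\prod_{i=1}^m(z^2-\tau_i^2)&\text{if $k$ is even}.
  \end{cases}
\]
In both cases $\deg h=2\lceil k/2\rceil+2$.

\medskip\noindent\textit{The quadratic equations:}
As $\deg\Phi(N)\leq 2j$, we can write
\begin{equation}\label{eq:quadrics}
  \Phi(N)=h\cdot\sum_{l=0}^{r-1}Q_l(N)z^{2l}\qquad\text{for all }N\in V,
\end{equation}
where the sum is empty if $r=0$. Division by $h$ is a linear operation, so each $Q_l$ is a polynomial function of degree at most two on $V$. By \eqref{eq:translate}, we must show that $Q_0,\dotsc,Q_{r-1}$ have at most $2^r$ common zeros.

\medskip\noindent\textit{No solutions at infinity:}
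Let $Q_l^*$ be the homogeneous part of $Q_l$ of degree two. The homogeneous part of $\Phi(N)$ of degree two in $N$ is $\det N$. So \eqref{eq:quadrics} implies that
\[
  \det N=h\cdot\sum_{l=0}^{r-1}Q_l^*(N)z^{2l}\qquad\text{for all }N\in V.
\]
Suppose that $N\in V$ is a common zero of all the $Q_l^*$. Then $\det N=0$. If $k$ is even, then $\deg N\leq k+1=2m-1$, and Lemma~\ref{lem:rankone} shows that $N=0$. If $k$ is odd, then $N(0)=0$, and $N/z$ is an alternating adapted matrix of degree at most $k=2m-1$. Again Lemma~\ref{lem:rankone} shows that $N=0$.

If $r=0$, this says that $V=\{0\}$, and we are done. Otherwise, homogenize each $Q_l$ to a form of degree two on the projective closure of $V$. We have just shown that these $r$ forms have no common zero on the hyperplane at infinity. A projective variety of positive dimension meets every hyperplane, so the forms have finitely many common zeros. By B\'ezout's inequality there are at most $2^r$ of them.
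\end{proof}

\section{Proof of Theorem~\ref{thm:real}}\label{sec:final}
For $a\in\F$ put
\[
  S(a)\eqdef\begin{pmatrix}az&1\\1&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:continuant}
Let $j\geq 1$, let $a_0,\dotsc,a_j\in\F$ and $\lambda\in\F^*$, and put
\[
  M=\diag(\lambda^{-1},\lambda)\,S(a_j)\dotsm S(a_0).
\]
Then $M\in\MM_j$ and $\det M=(-1)^{j+1}$. If $\lambda=1$, then $M(0)=J^{j+1}$. Moreover, among the sequences in which $a_1,\dotsc,a_{j-1}$ are non-zero, the matrix $M$ determines $a_0,\dotsc,a_{j-1}$.
\end{lemma}
\begin{proof}
We have $S(a)\in\MM_0$, and multiplication on the left by $S(a)$ maps $\MM_i$ into $\MM_{i+1}$. So $M\in\MM_j$. The next two claims hold because $\det S(a)=-1$ and $S(a)$ equals $J$ at $z=0$.

The second row of $M$ is $\lambda$ times the first row of $S(a_{j-1})\dotsm S(a_0)$. Multiplication on the right by $S(a)$ sends a row $(A,B)$ to $(azA+B,A)$. By induction,
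\[
  \frac{M_{21}}{M_{22}}=a_0z+\cfrac{1}{a_1z+\cfrac{1}{\ddots+\cfrac{1}{a_{j-1}z}}}\,.
\]
If $a_1,\dotsc,a_{j-1}$ are non-zero, then $a_0z$ is the polynomial part of this rational function. Subtracting it and inverting, we recover $a_1$, then $a_2$, and so on.
\end{proof}

\begin{lemma}\label{lem:paths}
For $1\leq j\leq k$, any two vertices of $G$ are joined by at most $s\cdot 2^{\max(0,\,j-\lceil k/2\rceil)}$ paths of length~$j$.
\end{lemma}
\begin{proof}
Write the two vertices as $[\xi_0,\xi_{-1}]$ and $[\xi^*,\eta^*]$, where $(\xi_0,\xi_{-1})$ and $(\xi^*,\eta^*)$ are generic pairs. These representatives stay fixed for the rest of the proof. Let $v_0v_1\dotsm v_j$ be a path from the first vertex to the second.

We claim that there are $a_0,\dotsc,a_{j-1}\in\F$ such that the elements of $R$ defined by
\begin{equation}\label{eq:recurrence}
  \xi_{i+1}=\xi_{i-1}+a_i\tau\xi_i
\end{equation}
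satisfy $v_i=[\xi_i,\xi_{i+1}]$ and $v_{i+1}=[\xi_{i+1},\xi_i]$ for $0\leq i<j$. Indeed, suppose we know that $v_i=[\xi_i,\xi_{i-1}]$, as we do for $i=0$. There is a generic pair $(x,y)$ with $[x,y]=v_i$ and $[y,x]=v_{i+1}$. By \eqref{eq:group}, we can choose $a_i$ in \eqref{eq:recurrence} so that $(x,y)=(\mu\lambda\xi_i,\mu\lambda^{-1}\xi_{i+1})$ for some $\mu\in K$ and $\lambda\in\Lambda$. Then $v_i=[\xi_i,\xi_{i+1}]$. Since $\lambda^{-1}\in\Lambda$, we also have $v_{i+1}=[y,x]=[\xi_{i+1},\xi_i]$. This proves the claim.

The numbers $a_0,\dotsc,a_{j-1}$ determine the path. Furthermore, $a_i\neq 0$ for $1\leq i\leq j-1$. Otherwise $\xi_{i+1}=\xi_{i-1}$, and so $v_{i+1}=[\xi_{i-1},\xi_i]=v_{i-1}$.

At the last vertex we have $[\xi_j,\xi_{j-1}]=[\xi^*,\eta^*]$. So there are $a_j\in\F$, $\mu\in K$ and $\lambda\in\Lambda$ such that
\[
  (\xi^*,\eta^*)=(\mu\lambda\xi_j,\mu\lambda^{-1}\xi_{j+1}),
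\]
where $\xi_{j+1}$ is given by \eqref{eq:recurrence}. Let $M$ be the matrix of Lemma~\ref{lem:continuant} for $a_0,\dotsc,a_j$ and this $\lambda$. The recurrence \eqref{eq:recurrence} says that $S(a_i)$, evaluated at $z=\tau$, sends $(\xi_i,\xi_{i-1})^T$ to $(\xi_{i+1},\xi_i)^T$. Hence, in $R^2$,
\[
  M(\tau)\begin{pmatrix}\xi_0\\ \xi_{-1}\end{pmatrix}
  =\begin{pmatrix}\lambda^{-1}\xi_{j+1}\\ \lambda\xi_j\end{pmatrix}
  =\begin{pmatrix}\mu^{-1}\eta^*\\ \mu^{-1}\xi^*\end{pmatrix}.
\]
Put $p=(\xi_0,\xi_{-1})$ and $p_\mu'=(\mu^{-1}\eta^*,\mu^{-1}\xi^*)$. Both pairs are generic, by Lemma~\ref{lem:generic}(b). The last display is condition (b) of \eqref{eq:system} for these pairs. Conditions (a) and (c) follow from Lemma~\ref{lem:continuant}, since $\lambda=1$ when $k$ is odd.

We have thus assigned to each path an element $\mu\in K$ and a matrix $M\in\Sol_j(p,p_\mu')$. By Lemma~\ref{lem:continuant}, distinct paths receive distinct matrices. There are $s$ choices for $\mu$, and Lemma~\ref{lem:count} bounds the number of choices for $M$.
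\end{proof}

We can now finish the proof of Theorem~\ref{thm:real}. Let $n$ be large. By the prime number theorem for arithmetic progressions and Lemma~\ref{lem:size}, there is a prime $q\equiv1\pmod s$ with $q=(1-o(1))(sn)^{1/k}$ for which $G$ has at most $n$ vertices. Add isolated vertices to bring the total to $n$. The number of edges is at least
\[
  \bigl(\tfrac12-o(1)\bigr)q^{k+1}/s=\bigl(\tfrac12-o(1)\bigr)s^{1/k}n^{1+1/k},
\]
and Lemma~\ref{lem:paths} gives the required bound on the number of paths.\qed

\paragraph{Proof of Corollary~\ref{cor:paths}:}
For the lower bound, apply Theorem~\ref{thm:real} with $s=\lfloor t/2^{\lfloor k/2\rfloor}\rfloor$. Then $s\geq t/2^{k/2+1}$, and so
\[
  \tfrac12s^{1/k}\geq 2^{-3/2-1/k}\,t^{1/k}>\tfrac14t^{1/k}.
\]
For the upper bound we use a theorem of Erd\H{o}s and Simonovits \cite{erdos_simonovits}: an $n$-vertex graph of average degree $d$ contains at least $(\frac12-o(1))nd^k$ paths of length $k$, as $d\to\infty$. Our graph has at most $t\binom n2$ such paths. Hence $d^k\leq(1+o(1))tn$.\qed

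\section{Concluding remarks}\label{sec:remarks}

\paragraph{Limit of the method:}
Nothing is lost in our use of B\'ezout's inequality. The space $\MM_k$ has dimension $2k+3$. Its subspace $V$ is defined by $3m$ linear conditions, and by two more when $k$ is odd. So for $j=k$ we have $\dim V\geq\lfloor k/2\rfloor=r$. As there are no solutions at infinity, equality holds. The system in Lemma~\ref{lem:count} is then square, and it has exactly $2^{\lfloor k/2\rfloor}$ solutions over $\Fbar$, counted with multiplicity. A better bound for these graphs would have to show that most of the solutions do not come from distinct paths over~$\F$.

\paragraph{Potential improvement:}
Half of our quadratic equations became linear because the determinant is already controlled at the points $\tau_i$. It is natural to look for a variant in which a larger share becomes linear. The obstacle is Lemma~\ref{lem:rankone}, which we apply with no room to spare. We do not know whether $t(k)$ is bounded by a polynomial in~$k$.

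\end{document}
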